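# The farthest fermion in an anisotropic trap at arbitrary temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the outermost of $N$ non-interacting fermions in a trap in dimension $d\ge2$, with no assumption of rotational symmetry. We prove that the probability for all fermions to lie in a convex domain is given by an explicit Poisson formula, up to an error $O(N^{-c})$. The bound holds at fixed particle number, uniformly over all convex domains and all temperatures $0\le T<\infty$. For a large class of homogeneous traps we deduce that the maximal distance follows a Gumbel law at every temperature. One equation gives its location and width from the ground state to the classical gas, including both crossovers left open by Dean, Le Doussal, Majumdar and Schehr. In a harmonic trap, an arbitrarily small fixed anisotropy changes the leading order of the distance between the farthest fermion and the edge.

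## I. Introduction

Quantum gas microscopes record the positions of individual fermions [1], so the outermost atom of a trapped cloud is an observable. This atom lies beyond the classical edge, where the local density approximation fails. Near the edge the gas is described by the linearized potential, the "Airy gas" [2–4].

We consider $N$ spinless non-interacting fermions in $d\ge2$, with one-particle Hamiltonian $\hat h=-\frac12\nabla^2+V$, levels $E_1\le E_2\le\dots$ and eigenfunctions $\psi_j$. We assume that $V$ is measurable and that, for some $p>0$ and $M\ge1$, $0\le V\le M(1+|x|)^p$. For $|x|\ge M$ we assume that $V$ is $C^2$ and

$$V\ge \frac{|x|^p}{M},\qquad \frac{|x|^{p-1}}M\le|\nabla V|\le M|x|^{p-1},\qquad \|\nabla^2V\|\le M|x|^{p-2}.\tag{1}$$

For $T>0$ the gas is in the canonical Gibbs state, and $\mu$ is defined by $\sum_jn_F(E_j)=N$, where $n_F(E)=1/(1+e^{(E-\mu)/T})$. For $T=0$ it is in any ground state, degenerate or not, with $\mu=E_N$ and $n_F=\mathbf 1_{E\le\mu}$.

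Dean, Le Doussal, Majumdar and Schehr [5] found that $r_{\max}=\max_i|x_i|$ has Gumbel fluctuations in the isotropic harmonic trap at $T=0$, and argued that this extends to other isotropic traps. Assuming equivalence of ensembles, they obtained a second Gumbel law for $T\sim N^{1/(3d)}$. They left open the crossover between these two laws, and the crossover to infinite temperature. Their asymptotic analysis does not include error bounds.

The closest rigorous result is due to Deleporte and Lambert [6], following [7] for the harmonic oscillator. For smooth potentials at $T=0$, they prove convergence of the edge kernel on bounded sets of the scaled variables, with an additive error $O(N^{-1/(3d)})$. This does not reach the farthest fermion, which sits at scaled distance $(\ln N)^{2/3}$, where the scaled density is itself a negative power of $N$. In $d=1$, the harmonic trap at $T>0$ was treated in [8] and, at fixed $N$, in [9]. Gumbel laws for radial Coulomb gases are proved in [10], and hole probabilities of the $d$-dimensional Fermi gas at $T>0$ are studied in [11].

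We now state our results. Put $F=|\nabla V(x)|$, $\epsilon=(F^2/2)^{1/3}$, $s=(V(x)-\mu)/\epsilon$ and $b=\epsilon/T$. The density of the Airy gas [3] is

$$\bar\rho(x)=(2F)^{d/3}\int\frac{d^{d-1}q}{(2\pi)^{d-1}}\int_{-\infty}^\infty du\,\frac{\mathrm{Ai}^2(s+q^2+u)}{1+e^{-bu}}\tag{2}$$

for $|x|\ge M$. We set $\bar\rho=0$ for $|x|<M$.

**Result 1.** *There are $c,C>0$, depending only on $d,p,M$, such that for all $N$, all $T\in[0,\infty)$ and all closed convex sets $\mathcal C$,*

$$\Big|\,\mathrm{Prob}(x_1,\dots,x_N\in\mathcal C)-e^{-\Lambda(\mathcal C)}\Big|\le CN^{-c},\qquad\Lambda(\mathcal C)=\int_{x\notin\mathcal C}\bar\rho\,dx.\tag{3}$$

*If $\Lambda(\mathcal C)\le N^c$, then for every measurable $0\le f\le1$ vanishing on $\mathcal C$,*

$$\Big|\Big\langle\prod_{i=1}^N(1-f(x_i))\Big\rangle-e^{-\int f\bar\rho}\Big|\le CN^{-c}.\tag{4}$$

For the second result define, at points where $V>\mu$,

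$$\tau=\min\Big(\frac1T,\frac{\sqrt{8(V-\mu)}}F\Big),\quad \sigma=\tau T,\quad g^2=\frac{\tau^3F^2}2,\quad m=\tau(V-\mu)-\frac{g^2}4,$$
$$I=m+\frac{g^2}6,\qquad U=(2\pi\tau)^{-d/2}e^{-I}.\tag{5}$$

Note that $m\ge0$, and that $m=0$ when $\sigma<1$. With $\xi=g(1-\sigma)/(2\sigma)$, define

$$\Phi_0=\begin{cases}\dfrac{\pi(1-\sigma)}{2\sin\pi\sigma}\,e^{\xi^2}\mathrm{erfc}\,\xi,&\sigma<1,\\[2mm] \frac12\,\mathrm{erfc}(-m/g),&\sigma=1.\end{cases}\tag{6}$$

At $\sigma=0$ this is understood as its limit $1/(\sqrt\pi g)$.

Let $V$ be a fixed potential, homogeneous of degree $p$, positive and $C^2$ away from the origin. Let $\varphi(x)=|x|$ or $\varphi(x)=x\cdot\mathbf e$ with $\mathbf e$ a unit vector, and $v_0=\min_{\varphi=1}V$. Suppose that

$$\mathcal V(t)=\mathrm{vol}\{\varphi>1,\ V<v_0(1+t)\}\simeq\mathcal V_0\,t^\alpha\qquad(t\downarrow0).\tag{7}$$

For $\varphi=|x|$, isotropic traps have $\alpha=1$, and nondegenerate angular minima of $V$ give $\alpha=(d+1)/2$. Evaluating (5) and (6) at $V_w=v_0w^p$ and $F_w=pv_0w^{p-1}$, set

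$$\Lambda_0(w)=\mathcal V_0\,\Gamma(1+\alpha)\,w^d\,(\tau V_w)^{-\alpha}\,U\,\Phi_0 .\tag{8}$$

**Result 2.** *Let $A$ be the largest root of $\Lambda_0(A)=1$, and let $B=1/(\tau F_A)$ with $\tau$ evaluated at $w=A$. Then*

$$\sup_{0\le T<\infty}\ \sup_z\Big|\mathrm{Prob}\big(\max_i\varphi(x_i)\le A+Bz\big)-e^{-e^{-z}}\Big|\xrightarrow[N\to\infty]{}0.\tag{9}$$

*The points $(\varphi(x_i)-A)/B$ converge to a Poisson process of intensity $e^{-z}dz$.*

The main step is an estimate of the density beyond the edge with a small *relative* error. We tilt the local density of states exponentially, as in sharp large deviation theory [12]. The tilted measure is the energy distribution of a nearly Gaussian wave packet, which we propagate in real time as in [13]. The reduction of the Fredholm determinant to its first trace is the idea of [5].

Section II contains the density estimate, and Section III proves Result 1. Section IV proves Result 2 and applies it to harmonic traps. We conclude in Section V. Two a priori bounds are proved in the Appendix.

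## II. $N$ fermions in a $d$-dimensional trap: density beyond the edge

### A. Scales

Let $\mu_+=\max(\mu,0)$ and $R^p=\mu_++T$. Set $\hbar=R^{-(p+2)/2}$, and let $\zeta=e^{\mu/T}$ if $\mu<0$ and $\zeta=1$ otherwise. We use repeatedly that

$$n_F(E)\le e^{-t(E-\mu)}\qquad(0<t\le1/T).\tag{10}$$

Combine this with the Golden–Thompson bound $\mathrm{Tr}\,e^{-t\hat h}\le(2\pi t)^{-d/2}\int e^{-tV}$ [14], at $t=\min(1,R^{-p})$. This gives $N\le C$ if $R\le1$, and otherwise

$$N\le C\mathcal N,\qquad \mathcal N:=\zeta\hbar^{-d},\qquad \hbar\le\mathcal N^{-1/d}.$$

It therefore suffices to work at large $\mathcal N$ and to bound errors by powers of $\mathcal N$. Put $L=\ln\mathcal N$. We write $X\lesssim Y$ for $X\le CL^CY$, and $X\asymp Y$ for equality up to constant factors. No constant depends on $N$ or $T$.

Until Section IV B we measure lengths in units of $R$ and energies in units of $R^p$. Then $\hat h=-\frac{\hbar^2}2\nabla^2+V$ and $\mu_++T=1$. In (5), $F$ becomes $\hbar F$, and the prefactor of $U$ becomes $(2\pi\hbar^2\tau)^{-d/2}$.

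Where $V\ge1/2$, Eq. (1) gives $|x|\ge c$, $V\asymp|x|^p$, $F\asymp V/|x|$ and $\|\nabla^2V\|\le CV/|x|^2$. Using also $V\ge0$, for $V(x)\ge E\ge1$ and all $z$ we have

$$V(x+z)\ge V(x)\Big(1-C\frac{|z|}{|x|}\Big),\qquad V(x+z)\ge E\,(1-C|z|).\tag{11}$$

For a small constant $\eta$, fixed in Section II D, define

$$e_0=\max(T,\hbar^{2/3}),\qquad\Delta=\eta LT+(\eta L\hbar)^{2/3},$$
$$\Omega=\{V\ge\mu_++\Delta\},\qquad S=\Omega\cap\{V\le\mu_++2L^2e_0\}.$$

Then $(\eta L)^{2/3}e_0\le\Delta\le2\eta Le_0$, and $V\ge1$ on $\Omega$. We need the following elementary bounds:

$$\text{on }\Omega:\quad \tfrac32I\ge\tau(V-\mu_+)\ge c\eta L;\tag{12}$$
$$\text{on }S:\quad1\lesssim F\lesssim1,\qquad e_0^{-1}\le\tau\lesssim e_0^{-1},\qquad g\lesssim1.\tag{13}$$

For (12), $m\ge0$ gives the first inequality. For the second, $(V-\mu_+)/T\ge\eta L$, while $(V-\mu_+)^{3/2}/(\hbar F)$ is at least $c\eta L$ if $V\le2$ and at least $c/\hbar$ if $V>2$.

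For (13), the second entry of the minimum defining $\tau$ is at least $c(\eta L)^{1/3}/e_0$ if $V\le2$. If $V>2$, then $e_0\gtrsim1$ and this entry is $\gtrsim1/\hbar$. The upper bound on $\tau$ is immediate if $e_0=T$, and follows from $V-\mu\lesssim\hbar^{2/3}$ otherwise. Finally $g^2\lesssim\hbar^2/e_0^3\le1$.

### B. Tail of the Airy density

Equation (2) says that $\bar\rho(x)=\int n_F\,d\bar\nu_x$, where $\bar\nu_x$ is the local density of states of the linearized potential. Its Laplace transform is the heat kernel

$$\int e^{-tE}\bar\nu_x(dE)=(2\pi\hbar^2t)^{-d/2}\exp\Big(-tV+\frac{\hbar^2t^3F^2}{24}\Big).\tag{14}$$

Put $y=\tau(E-\mu)$ and write $n_F=e^{-y}\chi_\sigma(y)$, where

$$\chi_\sigma(y)=\frac{e^y}{1+e^{y/\sigma}},\qquad\chi_0(y)=e^y\mathbf 1_{y\le0}.$$

This function is unimodal with values in $[0,1]$, so its total variation is at most 2. By (14), the measure $e^{-y}\bar\nu_x$ has mass $U$. After normalization it is the law of $y=Y_g+m$, where

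$$\mathbb E\,e^{i\theta Y_g}=(1-i\theta)^{-d/2}\exp\Big(-\frac{g^2\theta^2}4+\frac{ig^2\theta^3}{12}\Big).\tag{15}$$

Hence, exactly,

$$\bar\rho=U\Phi,\qquad\Phi=\mathbb E\,\chi_\sigma(Y_g+m).\tag{16}$$

This identity also holds for any other choice of $\tau\in(0,1/T]$, with $\sigma,g,m,U$ defined from it as in (5).

The transverse kinetic energy contributes an independent Gamma variable of shape $(d-1)/2\ge1/2$ to $Y_g$. Therefore

$$\mathrm{Prob}(Y_g\in[y,y+\delta])\le C\sqrt\delta\qquad\text{for all }y,\ g,\ \delta.\tag{17}$$

**Lemma 1.** *As $I\to\infty$, uniformly in the other parameters:*

*(a) $\Phi=(1+o(1))\Phi_0$ and $\Phi\ge c/(1+g)$.*

*(b) If $g'^2-g^2\to0$, then $\mathbb E\chi_\sigma(Y_{g'}+m+\kappa)$ is at most $C\Phi$ for all real $\kappa$, and equals $(1+o(1))\Phi$ for bounded $\kappa$.*

*(c) For $\sigma>0$, the function $\tilde\chi(y)=\chi_\sigma(y)/(1+e^{-y/\sigma})$ satisfies $\mathbb E\tilde\chi(Y_g+m)\ge c\sigma/(1+g)$.*

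*Proof.* We may pass to subsequences. If $g$ stays bounded, then $m\to\infty$, $\sigma=1$ and $Y_g$ is tight. Then $\Phi$, $\Phi_0$ and the expectations in (c) and, for bounded $\kappa$, in (b) all tend to 1. The bound for all $\kappa$ follows from $\chi_\sigma\le1$.

Suppose now that $g\to\infty$, and let $G$ be a centered Gaussian of variance $g^2/2$. The characteristic functions of $Y_g$ and $G$ differ by at most $C(|\theta|+g^2|\theta|^3)e^{-g^2\theta^2/4}$. By Fourier inversion, their densities differ by $O(g^{-2})$ and their distribution functions by $O(g^{-1})$.

The function $\chi_\sigma$ lies within a factor 2 of $\min(e^y,e^{-y(1-\sigma)/\sigma})$, and $\int\chi_\sigma=\pi\sigma/\sin\pi\sigma\asymp1/(1-\sigma)$. Set $J=\min\{1,1/[g(1-\sigma)]\}$. Then

$$\mathbb E\chi_\sigma(G+m)\asymp J,\qquad \mathbb E\chi_\sigma(G+\kappa)\le CJ\quad\text{for all }\kappa.$$

Replacing $G$ by $Y_g$ changes these expectations by $O(J/g)$. So does a bounded shift, or a bounded change of $g^2$. This proves (b) and the lower bound in (a).

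It remains to evaluate $\mathbb E\chi_\sigma(G+m)$. There are three cases.

- If $\sigma=1$, it equals $\mathrm{Prob}(G+m>0)+o(1)$.
- If $g(1-\sigma)\to\infty$, then $\chi_\sigma$ is concentrated on $|y|\ll g$, and it is asymptotic to $\sqrt\pi\,\sigma/(g\sin\pi\sigma)$.
- If $\sigma<1$ and $g(1-\sigma)$ is bounded, it equals $\pi^{-1/2}\int_0^\infty e^{-y^2-2\xi y}dy+o(1)$.

Each case agrees with (6). For (c) with $\sigma<1$, we have $\tilde\chi\ge c$ on $[-\sigma,0]$, where the density of $Y_g$ is at least $c/g$. For $\sigma=1$, use $\tilde\chi\ge1/4$ on $[0,\infty)$. ∎

By (12) and (13), it follows that $\Phi\gtrsim1$ on $S$.

### C. Comparison with the true density

**Lemma 2.** *Let $x\in S$ and $y_j=\tau(E_j-\mu)$. For every $\chi:\mathbb R\to[0,1]$ of total variation at most 2,*

$$\Big|\sum_j|\psi_j(x)|^2e^{-y_j}\chi(y_j)-U\,\mathbb E\chi(Y_g+m)\Big|\le C\hbar^{1/17}\,U.\tag{18}$$

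*Proof.* Use coordinates $x+\lambda X$ with $\lambda=\hbar\sqrt{\tau/2}\lesssim\hbar^{2/3}$, the first axis pointing along $\nabla V(x)$. The operator $\tau(\hat h-V(x))$ becomes

$$H=H_0+W,\qquad H_0=-\nabla_X^2+gX_1 .$$

We have $\tau\lambda^2\lesssim\hbar^{2/3}$. Apply Taylor's formula for $\lambda|X|\le|x|/2$, and the global bounds on $V$ elsewhere. This gives

$$-\varepsilon|X|^2\le W(X)\le\varepsilon|X|^2(1+\lambda|X|)^p,\qquad\varepsilon\lesssim\hbar^{2/3}.\tag{19}$$

Let $u(X)=e^{-H/2}(X,0)$ and

$$u_0(X)=e^{-H_0/2}(X,0)=(2\pi)^{-d/2}\exp\Big(-\frac{|X|^2}2-\frac{gX_1}4+\frac{g^2}{96}\Big).$$

Then $\|u_0\|^2=(4\pi)^{-d/2}e^{g^2/12}$. With $\chi_*=\chi(\,\cdot+\tau(V(x)-\mu))$, the two terms in (18) are

$$U\,\frac{\langle u,\chi_*(H)u\rangle}{\|u_0\|^2}\qquad\text{and}\qquad U\,\frac{\langle u_0,\chi_*(H_0)u_0\rangle}{\|u_0\|^2}.$$

We first replace $u$ by $u_0$, and then $H$ by $H_0$.

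*Imaginary time.* Write the Feynman–Kac formula [14] for $u$, and shift the path by the classical trajectory $\gamma(t)=2tX-gt(\frac12-t)\mathbf e_1$. This gives

$$\frac{u(X)}{u_0(X)}=\mathbb E\exp\Big(-\int_0^{1/2}W(\gamma(t)+\beta(t))\,dt\Big),$$

where $\beta$ is a Brownian bridge from 0 to 0 with generator $\nabla^2$. Its maximum modulus $Z$ has a Gaussian tail. With $r=|X|+g+Z$, Eq. (19) yields

$$|u/u_0-1|\le\varepsilon\,\mathbb E\big[(1+r)^{p+2}e^{\varepsilon r^2}\big].$$

The density $u_0^2/\|u_0\|^2$ is Gaussian, with mean $-g\mathbf e_1/4$ and variance $1/2$ per coordinate. Since $g\lesssim1$, we obtain $\|u-u_0\|\lesssim\hbar^{2/3}\|u_0\|$. As $\|\chi_*(H)\|\le1$, the first replacement costs $\lesssim\hbar^{2/3}U$.

*Real time.* Let $P$ and $P_0$ be the spectral distribution functions of $H$ and $H_0$ in the same state $u_0/\|u_0\|$. The state $u_\theta=e^{-i\theta H_0}u_0/\|u_0\|$ is Gaussian. Its position density has mean $-g(\frac14+\theta^2)\mathbf e_1$ and variance $\frac12+2\theta^2$ per coordinate.

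For $|\theta|\le\Theta:=\hbar^{-4/33}$ we have $\lambda\theta^2\lesssim1$, so $\|Wu_\theta\|\lesssim\hbar^{2/3}(1+\theta^2)^2$. Duhamel's formula and unitarity then bound the difference of characteristic functions:

$$|\hat P(\theta)-\hat P_0(\theta)|\lesssim\hbar^{2/3}|\theta|\,(1+\theta^2)^2 .$$

We use the smoothing inequality [15], valid for any two distribution functions:

$$\sup|P-P_0|\le C\int_{-\Theta}^\Theta\frac{|\hat P-\hat P_0|}{|\theta|}\,d\theta+C\sup_y\big[P_0(y+\Theta^{-1})-P_0(y)\big].$$

Since $P_0$ is the law of a translate of $Y_g$, Eq. (17) gives

$$\sup|P-P_0|\lesssim\hbar^{2/3}\Theta^5+\Theta^{-1/2}=2\hbar^{2/33}.$$

Integration by parts against $\chi_*$ proves (18), because $2/33>1/17$. ∎

To compare ensembles we will shift the chemical potential by

$$\delta=\mathcal N^{-\gamma_0}e_0,\qquad\gamma_0=\frac1{40d}.$$

Let $K_\pm=n_F(\hat h\mp\delta)$ and $\rho_\pm(x)=K_\pm(x,x)$. Then $n_F(E\mp\delta)=e^{\pm\tau\delta}e^{-y}\chi_\sigma(y\mp\tau\delta)$, with $\tau\delta\lesssim\mathcal N^{-\gamma_0}$. Lemma 2, Eq. (17) and $\Phi\gtrsim1$ give

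$$\rho_\pm=\big(1+O(\mathcal N^{-c})\big)\,\bar\rho\qquad\text{on }S.\tag{20}$$

### D. Number of fermions in a half-space

**Lemma 3.** *If $\eta$ is small enough, every closed half-space $\Pi$ containing a point with $V\le\mu_++2\Delta$ satisfies*

$$\int_{\Pi\cap S}U\ge\int_{\Pi\cap S}\bar\rho\ge\mathcal N^{1/7}.$$

*Proof.* Moving along the inner normal of $\Pi$, we find $x_0\in\Pi$ with $V(x_0)=\mu_++2\Delta$. Consider the cylinder centered at $x_0$ with half-length $r$ along $\nabla V(x_0)$ and radius $\sqrt r$, where $r=e_0L^{-C}$. For $C$ large, $|V-V(x_0)|\le e_0$ on it, so it lies in $S$. It is centrally symmetric, so at least half of it lies in $\Pi$. Its volume is $\gtrsim e_0^{(d+1)/2}$.

On this cylinder,

$$I\le\tau(V-\mu)\le C_1\eta L+\ln(1/\zeta),$$

with $C_1$ independent of $\eta$. To see this, use $\tau\le1/T$ when the first term of $\Delta$ is the larger one, and the second entry of the minimum in (5) otherwise. Hence

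$$\int_{\Pi\cap S}\bar\rho\gtrsim\mathcal N^{1-C_1\eta}\,e_0^{d+1/2}.$$

If $\mu<0$, then $e_0=1$. Otherwise $e_0\ge\mathcal N^{-2/(3d)}$, and $\mathcal Ne_0^{d+1/2}\ge\mathcal N^{(d-1)/(3d)}\ge\mathcal N^{1/6}$ because $d\ge2$. It suffices to take $C_1\eta\le1/50$. ∎

## III. Poisson statistics at fixed $N$

We first prove (4) for every $0\le f\le1$ that vanishes outside $\Omega$. Denote the average in (4) by $Q_N$.

### A. Grand canonical ensemble

The Appendix establishes two bounds:

$$\rho_\pm+\bar\rho\le\frac{C}{\mathcal N(1+|x|)^{d+1}}\quad\text{where }V\ge\mu_++L^2e_0,\tag{21}$$
$$\|\mathbf 1_\Omega K_\pm\mathbf 1_\Omega\|\le C\mathcal N^{-c}.\tag{22}$$

At chemical potential $\mu\pm\delta$, the grand canonical positions form a determinantal process with kernel $K_\pm$ [3,8]. The corresponding average is $Q_\pm=\mathrm{Det}(1-\mathsf K)$, where $\mathsf K=\sqrt fK_\pm\sqrt f\ge0$. The whole trace expansion is controlled by

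$$\mathrm{Tr}\,\mathsf K\le-\ln Q_\pm\le\frac{\mathrm{Tr}\,\mathsf K}{1-\|\mathsf K\|}.$$

Equations (20)–(22) give $-\ln Q_\pm=(1+O(\mathcal N^{-c}))\int f\bar\rho+O(1/\mathcal N)$. Since $xe^{-x/2}$ is bounded on $x\ge0$,

$$Q_\pm=e^{-\int f\bar\rho}+O(\mathcal N^{-c}),\tag{23}$$

however large $\int f\bar\rho$ may be.

### B. Canonical ensemble at $T>0$

In the Slater determinant with occupied levels $\mathcal J$, the average of $\prod_i(1-f(x_i))$ is

$$\det\big[\langle\psi_j,(1-f)\psi_{j'}\rangle\big]_{j,j'\in\mathcal J}.$$

This is a principal minor of a Hermitian matrix lying between 0 and 1, so it does not increase when a level is added.

The canonical occupation numbers are independent Bernoulli variables conditioned on their sum. Efron's theorem [16] states that, for independent variables with log-concave laws, the conditional expectation of a coordinatewise monotone function is monotone in the value of the sum. We apply it to finitely many levels and remove the cutoff using $\mathrm{Tr}\,e^{-\hat h/T}<\infty$. Thus the canonical average $Q_n$ with $n$ particles is nonincreasing in $n$.

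Let $\mathrm P_\pm$ be the law of the particle number at $\mu\pm\delta$. Since $Q_\pm=\sum_n\mathrm P_\pm(n)Q_n$,

$$Q_+-\mathrm P_+(n<N)\le Q_N\le Q_-+\mathrm P_-(n>N).\tag{24}$$

At chemical potential $\mu$, the particle number has mean $N$ and variance $\Sigma^2=\sum_jn_F(E_j)(1-n_F(E_j))$. The laws $\mathrm P_\pm$ are its tilts by $e^{\pm\vartheta(n-N)}$, with $\vartheta=\delta/T$. The cumulant generating function of $n-N$ has second derivative at least $e^{-|t|}\Sigma^2$ at $t$. It follows that both probabilities in (24) are at most

$$\exp\big[-\vartheta-c\min(\vartheta,1)^2\,\Sigma^2\big].\tag{25}$$

If $T\le\mathcal N^{-2\gamma_0}e_0$, then $\vartheta\ge\mathcal N^{\gamma_0}$.

Otherwise we use $\vartheta\ge\mathcal N^{-\gamma_0}$ and bound $\Sigma^2$ from below. In this case $\sigma\ge\mathcal N^{-2\gamma_0}$ on $S$, by (13). Note that $n_F(1-n_F)=e^{-y}\tilde\chi(y)$, where $\tilde\chi$ is unimodal with values in $[0,1]$. Apply Lemma 2 to $\tilde\chi$. By Lemma 1(c), the main term dominates the error, because $2\gamma_0<1/(17d)$. Integrating over $S$ and using Lemma 3,

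$$\Sigma^2\gtrsim\mathcal N^{-2\gamma_0}\int_SU\ge\mathcal N^{1/7-2\gamma_0}.$$

In both cases (25) is at most $\exp(-\mathcal N^{\gamma_0})$. Equations (23) and (24) now prove (4).

### C. Ground states

Let $\mathsf A$ be the matrix of $1-f$ on the levels $E_j\le\mu$. Let $\mathsf A_{11}$ be its block on the levels $E_j<\mu$, and let $\mathsf S$ be the Schur complement of this block. Then $0\le\mathsf S\le1$. If $\mathsf A_{11}$ is singular, replace $f$ by $(1-t)f$ and let $t\downarrow0$.

A pure ground state is the exterior product of the filled levels with an $r$-particle state $\Xi$ in the Fermi shell. Schur's formula for minors gives

$$Q_N=\det\mathsf A_{11}\,\langle\Xi,(\wedge^r\mathsf S)\,\Xi\rangle.$$

The eigenvalues of $\wedge^r\mathsf S$ lie between $\det\mathsf S$ and 1. Therefore

$$Q_+\le\det\mathsf A\le Q_N\le\det\mathsf A_{11}\le Q_-,$$

and (23) proves (4). Mixed ground states follow by averaging.

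### D. Convex domains

If the complement of $\mathcal C$ lies in $\Omega$, then (4) applies to all $f$ vanishing on $\mathcal C$, and (3) is the case $f=1-\mathbf 1_{\mathcal C}$.

Otherwise some point outside $\mathcal C$ has $V<\mu_++\Delta$. By convexity it belongs to a closed half-space $\Pi$ disjoint from $\mathcal C$. Lemma 3 gives $\Lambda(\mathcal C)\ge\mathcal N^{1/7}$, so for $c<1/7$ and large $N$ this case is excluded in (4). Applying (4) to $f=\mathbf 1_{\Pi\cap S}$ shows that $\Pi$ is empty with probability $O(\mathcal N^{-c})$. Both terms in (3) are then $O(\mathcal N^{-c})$. This completes the proof of Result 1.

## IV. Gumbel law and its crossover with temperature

### A. Limiting distribution

Let $\Lambda(w)=\int_{\varphi>w}\bar\rho$. Consider $w$ in the range

$$\mu_++2\Delta\le V_w\le\mu_++L^2e_0.\tag{26}$$

In this subsection $\tau,g,m,U,\Phi$ are evaluated at a minimizer of $V$ on $\{\varphi=w\}$, where $V=V_w$ and $F=F_w$. We claim that, uniformly in (26) and for bounded $z$,

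$$\Lambda(w')=(1+o(1))\,\Lambda_0(w)\,e^{-z}+O(1/\mathcal N),\qquad w'=w+\frac z{\tau F_w}.\tag{27}$$

By (12), $\tau V_w\to\infty$. Hence $w'/w\to1$ and $\tau(V_{w'}-V_w)=z+o(1)$. Since $1/\tau\le e_0\ll\Delta$, the domain $\{\varphi>w'\}$ lies in $\Omega$. By (21), its part outside $S$ contributes $O(1/\mathcal N)$.

On the remaining part the force is nearly constant:

$$|F(x)^2-F_w^2|\lesssim\sqrt{e_0}.\tag{28}$$

If $e_0\ge L^{-3}$, this follows from (13). Otherwise $V=1+o(1)$ on $S$. The function $V-v_0\varphi^p$ is nonnegative and has bounded Hessian in a fixed neighborhood of $x$, and its value at $x$ is $\lesssim e_0$. Its gradient is therefore $\lesssim\sqrt{e_0}$. Since $|\nabla\varphi|=1$ and $|\varphi(x)-w|\lesssim e_0$, Eq. (28) follows.

Now apply (16) at $x$, with the same tilt $\tau$ for all $x$. By (28), the resulting parameter $g'$ satisfies $|g'^2-g^2|\lesssim\hbar^2e_0^{-5/2}\le\hbar^{1/3}$. With $\kappa=\tau(V(x)-V_w)$,

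$$\bar\rho(x)=(1+o(1))\,Ue^{-\kappa}\,\mathbb E\chi_\sigma\big(Y_{g'}+m+\kappa+o(1)\big).$$

By Lemma 1, this is at most $CU\Phi_0e^{-\kappa}$ everywhere, and is asymptotic to $U\Phi_0e^{-\kappa}$ for bounded $\kappa$. Homogeneity and (7) give

$$\mathrm{vol}\{\varphi>w',\ \tau(V-V_{w'})<y\}=w'^d\,\mathcal V\Big(\frac y{\tau V_{w'}}\Big)\simeq\mathcal V_0\,w^d\Big(\frac y{\tau V_w}\Big)^\alpha .$$

We also have $\mathcal V(t)\le Ct^\alpha(1+t)^{d/p}$ for all $t$, and $S$ extends at least to $\kappa=L^2$. Dominated convergence in $y$ proves (27).

At the lower end of (26), Lemma 3 and (27) show that $\Lambda_0\to\infty$. At and beyond the upper end, (12), (21) and Lemma 1(a) give $\Lambda_0\le C/\mathcal N$. As $\Lambda_0$ is continuous, its largest root $A$ exists and lies in (26).

Thus $\Lambda(A+Bz)\to e^{-z}$ along any sequence of temperatures. Equation (3) gives (9), the uniformity in $z$ following from monotonicity. Equation (4) gives convergence of the Laplace functionals to those of the Poisson process. This proves Result 2.

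### B. Harmonic trap at all temperatures

We return to the original units and take $\varphi=|x|$ and

$$V=\tfrac12\sum_i\omega_i^2x_i^2,\qquad 1=\omega_1=\dots=\omega_k<\omega_{k+1}\le\dots\le\omega_d .$$

Let $S_k$ be the area of the unit sphere in $\mathbb R^k$. Integrating first over the $k$ softest coordinates,

$$\mathcal V(t)\simeq\frac{S_k}2\int\Big(t-\sum_{j>k}(\omega_j^2-1)x_j^2\Big)_+\prod_{j>k}dx_j .$$

Hence $\alpha=1+(d-k)/2$ and $\mathcal V_0\Gamma(1+\alpha)=\pi^{d/2}/C_\omega$, where $C_\omega=\Gamma(k/2)\prod_{j>k}(\omega_j^2-1)^{1/2}$. With $E=A^2/2$, the equation for $A$ becomes

$$\tau^{-d}(\tau E)^{k/2-1}\,e^{-\tau(E-\mu)+\tau^3E/12}\,\Phi_0=C_\omega,\qquad\tau=\min\Big(\frac1T,\,2\sqrt{1-\frac\mu E}\Big),\tag{29}$$

and $B=1/(\tau A)$.

Here $\mu$ may be replaced by the solution of $N\prod_i\omega_i=-T^d\,\mathrm{Li}_d(-e^{\mu/T})$, whose right side is $\mu^d/d!$ at $T=0$. Indeed, comparing the sum over levels with an integral over unit cubes shows that the two values differ by at most $\frac12\sum_i\omega_i$. Since $\tau\to0$, Lemma 1(b) shows that this moves $A$ by $o(B)$.

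**Zero temperature.** Write $A=\sqrt{2\mu}+w_Na$, with $w_N=\mu^{-1/6}/\sqrt2$. Then $B\simeq w_N/(2\sqrt a)$, and (29) reads

$$\frac43a^{3/2}=\frac{d+k-2}3\ln\mu-\frac{2d+5-k}2\ln(2\sqrt a)-\ln(\sqrt\pi\,C_\omega)+o(1).\tag{30}$$

For $k=d$ this proves the main formula of [5], including its constant. In general

$$a\simeq\Big[\frac{d+k-2}4\ln\mu\Big]^{2/3}.$$

When the softest axis is unique ($k=1$), this is smaller than the isotropic value by a factor $2^{2/3}$, however weak the fixed anisotropy.

**Quantum to thermal crossover.** Let $b=\mu^{1/3}/T=\beta b_c$ with $\beta$ fixed and

$$b_c=\big[2(d+k-2)\ln\mu\big]^{1/3}.$$

To leading order, (29) says that $I\simeq b_c^3/6$. By (5), $I\simeq\frac43a^{3/2}$ if $b>2\sqrt a$, and $I\simeq ba-b^3/12$ otherwise. Therefore

$$a\simeq\frac{b_c^2}{12}\times\begin{cases}3,&\beta\ge1,\\ \beta^2+2/\beta,&\beta\le1,\end{cases}\qquad B\simeq\frac{w_N}{\min(b,b_c)}.\tag{31}$$

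To leading order, the location and width are frozen below $T_c=\mu^{1/3}/b_c$, and the second derivative of the location jumps at $T_c$. The factor $\Phi_0$ in (29) resolves the transition to the full precision $o(B)$.

For $k=d$ we find $b_c=2(\frac{d-1}2\ln\mu)^{1/3}$. This confirms the scale estimated in [5] and replaces its prefactor $4/3$ by 2. The underlying change of the density tail at $s=b^2/4$, and its crossover, were found for $d=1$ in [17].

**Thermal to classical crossover.** For $T\gg N^{1/(3d)}$ we have $g^2\le E/T^3\to0$. Hence $\tau=1/T$ and $\Phi_0\to1$. Then $B=T/A$, and $y=A^2/(2T)$ satisfies

$$y^{k/2-1}e^{-y}\;T^de^{\mu/T}=C_\omega\,(1+o(1)).\tag{32}$$

This holds throughout the region $T\sim N^{1/d}$. For $T\gg N^{1/d}$ we have $T^de^{\mu/T}\simeq N\prod_i\omega_i$, and (32) becomes the equation for the farthest of $N$ independent classical particles.

### C. Other observables

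The choice $\varphi=x\cdot\mathbf e$ gives the rightmost fermion. In the isotropic harmonic trap with $d=2$, one has $\mathcal V(t)\simeq\frac23t^{3/2}$. At $T=0$, Eq. (8) becomes $\mu^{1/3}a^{-2}e^{-4a^{3/2}/3}\simeq32\pi$, in agreement with [5]. Joint laws of maxima in several directions follow from (3) by taking $\mathcal C$ to be a polyhedron.

In a harmonic trap, the Fourier transform followed by the substitution $p_i=\omega_ix_i$ leaves $\hat h$ invariant. The probability that all momenta satisfy $|\mathbf p|\le q$ is therefore given by (3) with $\mathcal C=\{V\le q^2/2\}$. This holds at any anisotropy and temperature.

## V. Discussion

In $d\ge2$, the outermost fermions form a Poisson process with the Airy gas density, up to an error that is a power of $N$. The proof uses neither a decomposition into angular sectors nor an assumed equivalence of ensembles. The curvature of the edge enters through Lemma 3: every half-space that reaches the edge contains many fermions. This fails in $d=1$ at low temperature, where the Tracy–Widom law appears instead.

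Some questions remain. We have not optimized the exponent $c$ in Result 1, and we give no rate for the further reduction to the Gumbel form. Result 2 uses homogeneity and condition (7). For other traps in the class (1), Eq. (3) still gives the distribution, but we do not claim that it reduces to a single Gumbel law. Left large deviations and interactions are not treated.

## Appendix: Far tail and higher traces

Below, $Z$ is the maximum modulus of a standard Brownian bridge or Brownian motion on $[0,1]$. In both cases it has a Gaussian tail.

*Proof of (21).* Put $D=V(x)-\mu_+\ge L^2e_0$ and $t=1/e_0$. Then $1\le t\le1/T$, $\hbar t^{3/2}\le1$ and $e^{t\mu}=\zeta e^{t\mu_+}$. By (10) and the Feynman–Kac formula,

$$\rho_\pm(x)\le C\mathcal N\;\mathbb E\exp\Big(-\int_0^t[V(x+\beta(t'))-\mu_+]\,dt'\Big),$$

where the bridge $\beta$ has maximum modulus $\hbar\sqrt t\,Z$.

By (11), the exponential is always at most $e^{CZ}$. It is at most $e^{-tD/2}$ unless $Z>c|x|D/(V\hbar\sqrt t)$. This threshold is at least $cL^2|x|$: use $D\ge L^2e_0$ if $V\le2$, and $D\ge V/2$ if $V>2$. Hence

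$$\rho_\pm(x)\le C\mathcal N\big(e^{-L^2/4-D/4}+e^{-cL^4|x|^2}\big),$$

which gives the required bound.

For $\bar\rho$, use (10) and (14) with $t=\min\{1/e_0,\sqrt D/(\hbar F)\}$. If $t=1/e_0$, then $\bar\rho\le C\mathcal Ne^{-tD/2}$, and we conclude as above. The other case requires $V>2$, and then $t\asymp|x|^{1-p/2}/\hbar$. It gives

$$\bar\rho\le C(\hbar^2t)^{-d/2}\exp\big(-c|x|^{1+p/2}/\hbar\big),$$

which also implies (21).

*Proof of (22).* Take $t=\min\{1/T,\ c_1(\eta L)^{1/3}\hbar^{-2/3}\}$ with $c_1$ a small constant. Then $t\Delta\ge c_1\eta L$ and $t\delta\to0$. By (10), $K_\pm\le Ce^{-t(\hat h-\mu)}$ as operators.

The heat kernel is positive and symmetric. Schur's test therefore bounds the norm of its restriction to $\Omega$ by the largest row integral. With $E_*=\mu_++\Delta$, the Feynman–Kac formula and (11) give, for $x\in\Omega$,

$$\int e^{-t(\hat h-\mu)}(x,x')\,dx'\le e^{-t\Delta}\,\mathbb E\,e^{CE_*\hbar t^{3/2}Z}\le C\exp\big(-t\Delta+CE_*^2\hbar^2t^3\big).$$

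If $E_*\le3$, the last term in the exponent is at most $9Cc_1^2\,t\Delta\le t\Delta/2$. If $E_*>3$, then $\eta LT\ge1$, so $t\le\eta L$ and that term tends to zero. The norm is thus at most $C\mathcal N^{-c_1\eta/2}$.
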